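# THE LOG-DENSITY OF A RANDOM FUNCTION: EXACT RANGE OF VALIDITY, SHARP REMAINDER AND BEHAVIOUR AT SAMPLE CURVES

Claude

*Autonomous unpublished manuscript*

Delaigle and Hall approximated the logarithm of a small-ball probability by the log-density of the leading principal component scores. They assumed independent scores, a centre with bounded scores, and eigenvalues that decrease at least exponentially. We show that the necessary and sufficient condition on the eigenvalues is rapid variation, and we find the order of the smallest possible remainder. The same condition is necessary and sufficient when the centre is a sample curve. There we need neither independence nor smoothness of the score distributions, only an entropy condition. For independent and identically distributed scores, rapid variation is also exactly what makes the log-density rank sample curves correctly. A smoothed log-density has bounded error for every summable eigenvalue sequence.

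**1. Introduction.** Delaigle and Hall (2010) proposed measuring how likely a curve $x$ is, under the law of a random function $X$, by the density of its first $k$ principal component scores. Their Theorem 4.2 shows that this quantity determines $\log P(\|X-x\|\le h)$ up to an error that is small relative to $k$.

That theorem leaves three questions. First, it requires at least exponential decay of the eigenvalues, and does not locate the true boundary. Second, it requires $x$ to have bounded scores. For Gaussian and many other processes such curves form a null set, whereas in applications the log-density is evaluated at the data. Third, log-densities of sample curves typically differ by order $k^{1/2}$, so an error $o(k)$ does not justify using them to rank curves. We answer all three questions.

The closest later work is that of Bongiorno and Goia (2017), continued by Aubin, Bongiorno and Goia (2022). Bongiorno and Goia replaced independence by uniform bounds on second derivatives of the joint score densities. In growing dimension they retained bounded scores and at least exponential decay, and described slower decay as partly open. Limits of ratios of small-ball probabilities at centres of Cameron–Martin type are a different matter; see Ayanbayev et al. (2022). For Gaussian measures, Dereich (2003) and Dereich and Lifshits (2005) found first-order logarithmic asymptotics at random centres. For finite strings with equally weighted coordinates, balls about random centres are treated by Yang and Zhang (1999) and by Dembo and Kontoyiannis (2002), who also compare balls with densities.

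Section 2 describes our conclusions and Section 3 gives the formal statements. Proofs are in Section 4, and elementary facts about eigenvalue sequences are in the Appendix.

## 2. Main results and their implications.

2.1. *Principal components and the remainder.* Write
$$X=\sum_{j\ge1}\theta_j^{1/2}X_j\psi_j,\qquad x=\sum_{j\ge1}\theta_j^{1/2}x_j\psi_j,$$
where the $\psi_j$ are orthonormal, $\theta_1\ge\theta_2\ge\cdots>0$ is summable, $EX_j=0$ and $EX_j^2=1$. We assume throughout that $(X_1,\dots,X_k)$ has a density $f_{1:k}$ for each $k$, with marginals $f_j$. Put
$$p(x\mid h)=P(\|X-x\|\le h),\qquad \ell(x\mid k)=k^{-1}\log f_{1:k}(x_1,\dots,x_k).$$
For independent scores, $\ell$ is the log-density of Delaigle and Hall. Let $v_k$ be the volume of the unit ball of $\mathbb R^k$, and define the remainder $R$ by
$$p(x\mid h)=v_kh^k\Big(\prod_{j\le k}\theta_j^{-1/2}\Big)\exp\{k\ell(x\mid k)+R(x\mid h,k)\}.\tag{2.1}$$
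We write $p(X\mid h)$ and $R(X\mid h,k)$ for these functions evaluated at $x=X$, and $X'$ for an independent copy of $X$. A *dimension rule* is an integer-valued function $k=k(h)$, not depending on $x$, that diverges as $h\to0$.

2.2. *Choice of dimension.* For $t>0$ define
$$N(t)=\#\{j:\theta_j\ge t\},\qquad H(t)=\sum_j\min(\theta_j,t),\qquad \Delta(t)=\sum_j\min\Big(\frac{\theta_j}t,\frac t{\theta_j}\Big).$$
Then
$$tN(t)\le H(t)\le t\{N(t)+\Delta(t)\}.\tag{2.2}$$
For small $h$, define $\tau$, $r$ and $\Delta$ by
$$H(\tau)=h^2,\qquad r=N(\tau),\qquad\Delta=\Delta(\tau).\tag{2.3}$$
This is the reverse water-filling rule of Kolmogorov (1956). The quantity $\Delta$ is a smoothed count of the eigenvalues comparable to $\tau$.

Noninteger subscripts will always be rounded up. The eigenvalues are *rapidly varying* if
$$\theta_{cj}/\theta_j\to0\quad\text{as }j\to\infty,\text{ for each }c>1.\tag{2.4}$$
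By Lemma A.1 this is equivalent to $\Delta=o(r)$. The cut-off level is then $\tau\sim h^2/r$, whereas Delaigle and Hall cut off at level about $h^2$.

| $\theta_j$ | Order of $\Delta$ | Condition (2.4) |
|---|---|---|
| $\exp(-j^\alpha)$, $\alpha\ge1$ | bounded | holds |
| $\exp(-j^\alpha)$, $0<\alpha<1$ | $r^{1-\alpha}$ | holds |
| $\exp\{-(\log j)^\alpha\}$, $\alpha>1$ | $r(\log r)^{1-\alpha}$ | holds |
| $j^{-\alpha}$, $\alpha>1$ | $r$ | fails |

The theorem of Delaigle and Hall covers only the first row.

2.3. *Range of validity of the log-density.* For this summary, let the scores be independent and identically distributed (i.i.d.), with a finite sixth moment and a positive density having a bounded second derivative. Then (2.4) is equivalent to each of the following.

(A) For some dimension rule $k$ and some function $C(h)$, we have $\log p(x\mid h)=C(h)+k\ell(x\mid k)+o(k)$ for each $x$ with bounded scores.

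(B) For some dimension rule $k$, we have $R(X\mid h,k)=o(k)$ almost surely.

(C) For some dimension rule $k$, the functions $\ell(\cdot\mid k)$ and $p(\cdot\mid h)$ put $X$ and $X'$ in the same order with probability tending to 1.

Under (2.4), the rule $k=r$ serves in all three. The error is then $O(\Delta)$ in (A), and no other dimension or constant improves this order by more than a bounded term. At sample curves the error is $O_p(1+\Delta)$.

## 3. Theoretical studies leading to results (A)–(C).

3.1. *Fixed curves.* Suppose the scores are independent and that, for some $B$, all $j$ and all $u>0$,
$$E(X_j-x_j)^2\le B,\qquad\Big|\frac{P(|X_j-x_j|\le u)}{2uf_j(x_j)}-1\Big|\le Bu^2.\tag{3.1}$$
Conditions (4.1) and (4.3) of Delaigle and Hall imply this. Indeed, integrating their Taylor expansion gives the second bound for $u\le\lambda$, where we take $\lambda^2=2\sup_jE(X_j-x_j)^2$. Chebyshev's inequality then gives $\inf_jf_j(x_j)>0$, which covers $u>\lambda$.

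Put
$$\Delta_1=\frac{h^2}k\sum_{j\le k}\theta_j^{-1},\qquad\Delta_2=\frac k{h^2}\sum_{j>k}\theta_j.$$
When $k=r$, (2.2) gives $\Delta_1+\Delta_2\le(1+\Delta/r)\Delta$.

THEOREM 3.1. *Assume independence and (3.1). For all $h>0$ and $k\ge2$ with $2B\Delta_2\le k$,*
$$-10B\Delta_1-B\Delta_2\le R(x\mid h,k)\le3B\Delta_1.$$
*In particular, under (2.4), $|R(x\mid h,r)|\le11B\Delta=o(r)$ for all small $h$.*

Let $\mathcal K_M=\{x:\sup_j|x_j|\le M\}$. Under the assumptions of the next theorem, (3.1) holds uniformly on each $\mathcal K_M$.

THEOREM 3.2. *Let the scores be i.i.d., with $EX_1^6<\infty$ and a positive density $f$ having a bounded second derivative. There are constants $M,c_1,c_2>0$ with the following properties.*

(a) *If the expansion in* (A) *holds for each $x\in\mathcal K_M$, then (2.4) holds.*

(b) *Under (2.4), for all small $h$,*
$$\inf_{k\ge1,\,C\in\mathbb R}\ \sup_{x\in\mathcal K_M}|\log p(x\mid h)-C-k\ell(x\mid k)|\ge c_1\Delta-c_2.$$

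3.2. *Sample curves with dependent scores.* Let $f^\delta_{1:k}$ be the histogram obtained by averaging $f_{1:k}$ over the cells of the grid $\delta\mathbb Z^k$. Let $I_k(\delta)$ be the value of $\log(f_{1:k}/f^\delta_{1:k})$ at $(X_1,\dots,X_k)$. Our assumption is that fine histograms are accurate on the exponential scale:
$$\inf_{\delta>0}\limsup_{k\to\infty}P\{I_k(\delta)>\eta k\}=0\quad\text{for each }\eta>0.\tag{3.2}$$
We show in Section 4.2 that each of the next two conditions implies (3.2):
$$\text{the scores are stationary and ergodic, and }\mathcal E=-\lim_kE\ell(X\mid k)\text{ is finite;}\tag{3.3}$$
$$f_{1:k}^{1/2}\text{ is weakly differentiable and }4\int\big(\partial_jf_{1:k}^{1/2}\big)^2\le J<\infty\text{ for all }j\le k<\infty.\tag{3.4}$$
Condition (3.3) covers i.i.d. scores with any density of finite entropy. Condition (3.4) bounds the Fisher information per coordinate. By convexity it holds for dependent scores of the form $X_j=cTV_j$ used in the simulations of Delaigle and Hall.

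THEOREM 3.3. (a) *Assume (3.2). There is a dimension rule with $R(X\mid h,k)=o_p(k)$ if and only if (2.4) holds, and then $k=r$ is such a rule.*

(b) *Under (3.3) and (2.4), $R(X\mid h,r)=o(r)$ almost surely as $h\to0$.*

THEOREM 3.4. *There is an absolute constant $C$ such that, under (3.4), for all $h>0$, $k\ge1$ and $0<t\le k$,*
$$P\{|R(X\mid h,k)|>t\}\le C(1+J\Delta_1+\Delta_2)/t.$$
*Hence $R(X\mid h,r)=O_p(1+\Delta)$ under (2.4). If the scores are also independent and $k=r$, then $E\exp R(X\mid h,r)\le e^{-c\Delta_2}$, where $c>0$ depends only on $J$.*

3.3. *Arbitrary eigenvalues, and ranking.* For $a>0$ put $\bar a=\min(a,1)$ and
$$\Lambda_j(a,u)=\log\int e^{-a(y-u)^2}f_j(y)\,dy.$$
Up to a constant, this is the logarithm of $f_j$ smoothed by a normal kernel of variance $1/(2a)$. For $s>0$ let
$$a_j=s\theta_j,\qquad D=\sum_j\bar a_j^2,\qquad\Phi(s,x)=sh^2-\tfrac12\log D+\sum_j\Lambda_j(a_j,x_j).$$

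THEOREM 3.5. *Let the scores be independent, with uniformly bounded densities and sixth moments. Let $s(h)$ minimise $sh^2+\sum_jE\Lambda_j(s\theta_j,X_j)$. Then, for every summable eigenvalue sequence,*
$$\log p(X\mid h)=\Phi\{s(h),X\}+O_p(1).$$

This is a weighted, infinite-dimensional counterpart of expansions of Yang and Zhang (1999) and Dembo and Kontoyiannis (2002). Like theirs, and like the small-deviation formula of Lifshits (1997), it is proved by exponential tilting.

THEOREM 3.6. *Let the scores be i.i.d., with bounded density $f$ and $EX_1^6<\infty$, and suppose $f(X_1)$ is not almost surely constant. Then* (C) *holds if and only if (2.4) does. In that case*
$$\log\frac{p(X\mid h)}{p(X'\mid h)}=r\{\ell(X\mid r)-\ell(X'\mid r)\}+o_p(r^{1/2}).\tag{3.5}$$

3.4. *Further implications, and limitations.* In the second and third rows of the table, $\Delta_2\asymp\Delta\to\infty$ when $k=r$. For independent scores satisfying (3.4), Theorem 3.4 therefore shows that $-R(X\mid h,r)$ has exact order $\Delta$ in probability.

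Failure of (2.4) has a visible effect. For Gaussian scores, $\Lambda_j(a,u)$ equals $-au^2/(1+2a)$ plus a constant. For Brownian motion, the limiting correlations in Section 4.6 are consequently at most $\sup_{b>0}(\pi b/4)^{-1/2}\arctan b<0.91$. So every dimension rule asymptotically misorders at least a fraction $\pi^{-1}\arccos0.91>0.13$ of pairs of paths.

We prove the almost sure statement only for stationary ergodic scores, and Theorems 3.5 and 3.6 only for independent ones. At sample curves our lower bound involves $\Delta_2$ alone, which for irregular spectra can be smaller than $\Delta$.

## 4. Technical arguments.

Below, $c$ and $C$ are positive constants that may change from line to line. Given $k$, let $\xi=(\theta_j^{1/2}X_j)_{j\le k}$ and let $g$ be its density. Let $U$ be uniform on the unit ball of $\mathbb R^k$ and independent of everything else. Put $A_\rho u(y)=Eu(y+\rho U)$, and let $\gamma_t$ be the centred normal density with covariance $t$ times the identity. We use repeatedly the bounds $v_k\le(2\pi e/k)^{k/2}$ and $(1-y)^{k/2}\ge e^{-ky}$ for $0\le y\le\frac12$.

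4.1. *Proof of Theorem 3.1.* For all $u>0$,
$$\int_{-u}^ue^{-10Bw^2}dw\le\frac{P(|X_j-x_j|\le u)}{f_j(x_j)}\le\int_{-u}^u(1+3Bw^2)\,dw.\tag{4.1}$$
The upper bound is (3.1). For $u\le u_*=(10B)^{-1/2}$ the lower bound follows from $e^{-y}\le1-y/2$ on $[0,1]$. For larger $u$ the middle term is at least $1.8u_*$, and the left side is at most $\pi^{1/2}u_*$.

Let $p_k(\rho)=P\{\sum_{j\le k}\theta_j(X_j-x_j)^2\le\rho^2\}$. Sections of this ellipsoid parallel to the $j$th axis are intervals centred at $x_j$. So we may apply (4.1) to one coordinate at a time, obtaining
$$E\exp\Big(-10B\rho^2\sum_{j\le k}\frac{U_j^2}{\theta_j}\Big)\le\frac{p_k(\rho)}{v_k\rho^k\prod_{j\le k}\theta_j^{-1/2}f_j(x_j)}\le E\prod_{j\le k}\Big(1+\frac{3B\rho^2U_j^2}{\theta_j}\Big).$$
A product of $m$ distinct $U_j^2$ has mean $\prod_{i\le m}(k+2i)^{-1}\le k^{-m}$. For $\rho\le h$, expansion of the product bounds the right side by $e^{3B\Delta_1}$, and Jensen's inequality bounds the left side below by $e^{-10B\Delta_1}$.

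Finally, $p(x\mid h)=Ep_k\{h(1-S)_+^{1/2}\}$, where $S=h^{-2}\sum_{j>k}\theta_j(X_j-x_j)^2$ has mean at most $B\Delta_2/k\le\frac12$. Jensen's inequality gives $e^{-B\Delta_2}\le E(1-S)_+^{k/2}\le1$, and the theorem follows. ∎

4.2. *Proof of Theorem 3.3.*

*Conditions (3.3) and (3.4) imply (3.2).* Assume (3.3). The ergodic theorem for densities (Barron, 1985) states that $\ell(X\mid k)\to-\mathcal E$ almost surely. The corresponding theorem for countable alphabets (Chung, 1961) applies to the variables $\lfloor X_j/\delta\rfloor$, which have finite entropy. Together they give
$$I_k(\delta)/k\to\mathcal E_\delta+\log\delta-\mathcal E\quad\text{almost surely},$$
where $\mathcal E_\delta$ is the entropy rate of the discretised sequence.

For each $m$, $m\mathcal E_\delta$ is at most the entropy of the first $m$ discretised scores. That entropy plus $m\log\delta$ tends to $-mE\ell(X\mid m)$ as $\delta\to0$ (Rényi, 1959). Letting $m\to\infty$, we find that for each $\eta>0$ there is $\delta$ such that
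$$I_k(\delta)\le\eta k\quad\text{for all large }k,\text{ almost surely.}\tag{4.2}$$

Assume instead (3.4). The logarithmic Sobolev inequality on a cube of side $\delta$ has constant $C\delta^2$ in every dimension (Bakry, Gentil and Ledoux, 2014, Chapter 5). Summing it over cells gives $EI_k(\delta)\le C\delta^2Jk$. Since $Ee^{-I_k(\delta)}\le1$, the negative part of $I_k(\delta)$ has mean at most 1. Markov's inequality now gives (3.2).

*Upper bound for $R$.* Discarding the coordinates beyond $k$ gives
$$e^{R(X\mid h,k)}\le A_hg(\xi)/g(\xi),\qquad\text{whence}\qquad Ee^{R(X\mid h,k)}\le1.\tag{4.3}$$
This suffices for (a). For (b), let $g^*=\sup_\rho A_\rho g$. Stein and Strömberg (1983) proved that $\{g^*>\lambda\}$ has Lebesgue measure at most $Ck/\lambda$, with $C$ absolute. So for all $\lambda,\varepsilon>0$,
$$P\{g^*(\xi)>e^{\varepsilon k}g(\xi),\ \lambda\le g(\xi)<e\lambda\}\le Cke^{-\varepsilon k}.$$
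Almost surely $|\ell(X\mid k)+\mathcal E|\le1$ for large $k$, and this confines $g(\xi)$ to $O(k)$ nonrandom intervals $[\lambda,e\lambda)$. By the Borel–Cantelli lemma, $\sup_hR(X\mid h,k)\le\varepsilon k$ eventually.

*Lower bound for $R$.* We need to bound ball averages from below, simultaneously in the radius. The reversed martingale used for this is the device of Rota (1962).

LEMMA 4.1. *Let $0<\varepsilon<1$ and $\eta=\varepsilon^2/200$. There are $\kappa>0$ and $k_0$, depending only on $\varepsilon$, with the following property. Let $k\ge k_0$, let $Q\subset\mathbb R^k$ be a box with sides $l_j$, let $t_0^{1/2}\sum_jl_j^{-1}\le\kappa k$, and let $0\le u\le1_Q$. Then there is a set $S$ with $\int_Su\le e^{-2\eta k}|Q|$ such that $A_\rho u(y)\ge e^{-\varepsilon k}$ whenever $y\in Q\setminus S$ and $0<\rho^2\le kt_0$.*

PROOF. We may suppose $m=\int u>0$. Choose $K$ so that a standard normal variable lies in $[-K,K]$ with probability at least $e^{-\eta}$, and put $\kappa=\eta/(2K)$. Move each face of $Q$ outwards by $Kt_0^{1/2}$ to obtain a box $Q'$. Then $|Q'|\le e^{\eta k}|Q|$. If $W$ is Brownian motion, $P(y+W_{t_0}\in Q')\ge e^{-\eta k}$ for each $y\in Q$.

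Let $Y$ have density $u/m$, independently of $W$. Put $Y_t=Y+W_t$ and $u_t=u*\gamma_t$. For $t<t'$, the conditional density of $Y_t$ given the path from time $t'$ onwards is $u_t(y)\gamma_{t'-t}(Y_{t'}-y)/u_{t'}(Y_{t'})$. Hence $1_{Q'}(Y_{t_0})/u_t(Y_t)$ is a nonnegative continuous martingale as $t$ decreases from $t_0$, with mean $|Q'|/m$. Doob's inequality gives
$$\int u(y)\,P\Big\{y+W_{t_0}\in Q',\ \inf_{0<t\le t_0}u_t(y+W_t)<\lambda\Big\}\,dy\le\lambda|Q'|.$$
Take $\lambda=\frac12e^{-4\eta k}$, and let $S$ be the set where the probability in the integrand exceeds $\frac12e^{-\eta k}$. Then $\int_Su\le e^{-2\eta k}|Q|$. For $y\in Q\setminus S$ and all $t\le t_0$,
$$u_{2t}(y)=Eu_t(y+W_t)\ge\tfrac12e^{-\eta k}\lambda=\tfrac14e^{-\varepsilon^2k/40}.$$

Given $\rho$, put $t=\rho^2/\{(1+\varepsilon/2)k\}\le t_0$. The shell $\{z:\big||z|^2/(kt)-1\big|\le\varepsilon/2\}$ lies in the ball of radius $\rho$. By the standard chi-squared bound, its complement has $\gamma_t$-mass at most $2e^{-\varepsilon^2k/32}$. On the shell, $v_k\rho^k\gamma_t\le e^{\varepsilon k/2}$. Therefore
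$$\tfrac14e^{-\varepsilon^2k/40}\le u_t(y)\le2e^{-\varepsilon^2k/32}+e^{\varepsilon k/2}A_\rho u(y),$$
which proves the lemma for large $k$. ∎

Assume (2.4), fix $\varepsilon<\frac18$ and $\delta>0$, and let $\eta$ be as in the lemma. Put
$$G_k=\Big\{\sum_{j>k}\theta_jX_j^2\le\varepsilon k\theta_{k+1}\Big\},$$
and define $\tilde g\le g$ by $\tilde g(y)\,dy=P(\xi\in dy,G_k)$. The grid cells correspond to boxes $Q$ for $\xi$, with sides $\delta\theta_j^{1/2}$. For each $Q$ of positive probability, put
$$b_Q=e^{\eta k}P(\xi\in Q)/|Q|,\qquad u=b_Q^{-1}\tilde g\,1_Q\,1\{g\le b_Q\}.$$
When $\xi\in Q$, the condition $g(\xi)\le b_Q$ is the same as $I_k(\delta)\le\eta k$. By (A.1), Lemma 4.1 applies with $t_0=\theta_k$ for large $k$. Summing over $Q$, we find that
$$P\Big\{G_k,\ I_k(\delta)\le\eta k,\ \inf_{\rho^2\le k\theta_k}A_\rho\tilde g(\xi)<e^{-\varepsilon k}g(\xi)\Big\}\le\sum_Qb_Qe^{-2\eta k}|Q|=e^{-\eta k}.\tag{4.4}$$

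Suppose that $G_k$ occurs and $I_k(\delta)\le\eta k$, but that the event in (4.4) does not occur. Consider any $h$ with $r(h)=k$. Then $\theta_{k+1}<\tau\le\theta_k$ and $k\tau\le h^2\le\{1+o(1)\}k\tau$. Take $\rho^2=(1-4\varepsilon)k\tau$. Two curves satisfying $G_k$ have tails at squared distance at most $4\varepsilon k\tau$, so $p(X\mid h)\ge v_k\rho^kA_\rho\tilde g(\xi)$. Thus, simultaneously for all these $h$,
$$R(X\mid h,k)\ge k\log(\rho/h)-\varepsilon k\ge-\{5\varepsilon+o(1)\}k.$$
By (A.1) and Markov's inequality, $P(G_k)\to1$. With (3.2), this proves sufficiency in (a).

For (b), note that (4.2) holds and that the bound in (4.4) is summable. It remains to show that $G_k$ occurs eventually. The ergodic theorem gives $S_n=\sum_{j\le n}X_j^2\sim n$, so by (A.1),
$$\sum_{j>k}\theta_jX_j^2=\int_0^{\theta_{k+1}}(S_{N(t)}-S_k)\,dt=\{1+o(1)\}\sum_{j>k}\theta_j+o(k\theta_{k+1})=o(k\theta_{k+1}).$$

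*Necessity.* Suppose that $R=R(X\mid h,k)=o_p(k)$ for some dimension rule. Then
$$E(e^R;F)\ge e^{-o(k)}\quad\text{for any events }F=F_h\text{ with }P(F)\ge\tfrac12.\tag{4.5}$$
Fix $0<\varepsilon<1$. We show that $k$ can be neither too large nor too small.

Let $l=\lceil(1-\varepsilon)k\rceil$, $m=k-l+1\ge\varepsilon k$ and $\mathcal C=\{y:\sum_{j=l}^ky_j^2\le2m\theta_l\}$. Then $P(\xi\in\mathcal C)\ge\frac12$. The last $m$ coordinates of $U$ have density at most $v_{k-m}/v_k\le k^{m/2}$. By (4.3),
$$E(e^R;\xi\in\mathcal C)\le P(\xi+hU\in\mathcal C)\le(4\pi e\,k\theta_l/h^2)^{m/2}.$$
Comparison with (4.5) gives
$$\liminf_{h\to0}k\theta_{(1-\varepsilon)k}/h^2>0.\tag{4.6}$$

Next we claim that
$$\sup_{n\ge(1+\varepsilon)k}n\theta_n=o(h^2).\tag{4.7}$$
If not, there is $b>0$ such that, along a sequence of values of $h$, some $n\ge(1+\varepsilon)k$ satisfies $n\theta_n\ge bh^2$. Now put $m=n-k\ge\varepsilon n/2$. By (3.2) there is $\delta$ with $P\{I_n(\delta)>n\}\le\frac14$ for large $n$. Also $P\{I_k(\delta)<-\log4\}\le\frac14$. So, with probability at least $\frac12$, the densities evaluated at the scores of $X$ satisfy
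$$f_{1:n}\le e^nf_{1:n}^\delta\le e^n\delta^{-m}f_{1:k}^\delta\le4e^n\delta^{-m}f_{1:k}\le K^mf_{1:k},$$
for a constant $K$. Let $F$ be the event that $f_{1:n}\le K^mf_{1:k}$.

Let $q(z\mid y)$ be the conditional density of $(X_{k+1},\dots,X_n)$ given $\xi=y$, set to zero where it exceeds $K^m$. Write $(\xi',z')$ for the corresponding coordinates of $X'$. Then
$$E(e^R;F)\le E\int\frac{dy}{v_kh^k}\int q(z\mid y)\,1\{|y-\xi'|^2+\theta_n|z-z'|^2\le h^2\}\,dz.$$
Put $\beta=(2\pi e^3K^2)^{-1}$. The ball $|z-z'|^2\le\beta m$ has $q$-mass at most $e^{-m}$. Outside that ball, the indicator forces $|y-\xi'|^2\le h^2(1-\beta\varepsilon b/2)$. Hence
$$E(e^R;F)\le e^{-m}+(1-\beta\varepsilon b/2)_+^{k/2},$$
which contradicts (4.5). This proves (4.7).

Let $k_i=k(2^{-i})$. By (4.6) and (4.7), $\theta_{(1+\varepsilon)k_i}/\theta_{(1-\varepsilon)k_i}\to0$. Applying (4.6) at $h=2^{-i-1}$ and (4.7) at $h=2^{-i}$ shows that $(1-\varepsilon)k_{i+1}<(1+\varepsilon)k_i$ eventually. Lemma A.1(b) now gives (2.4). ∎

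4.3. *Proof of Theorem 3.4.* The main step is the following inequality. An analogue in mean, for Gaussian averages, goes back to Donsker and Varadhan (1975). To treat a ball of prescribed radius we stop a diffusion and use the forward–backward decomposition of Lyons and Zheng (1988).

LEMMA 4.2. *Let $\zeta$ have finite mean and density $q$ on $\mathbb R^k$, and suppose $\kappa=\rho^2k^{-1}\int|\nabla q|^2/q<\infty$. Then for $0<t\le k$,*
$$P\{A_\rho q(\zeta)<\tfrac12e^{-t}q(\zeta)\}\le140(1+\kappa)/t.$$

PROOF. Convolution does not increase Fisher information. Also $q*\gamma_\varepsilon\to q$ almost everywhere and in $L_1$ as $\varepsilon\to0$. By Fatou's lemma it suffices to treat $q*\gamma_\varepsilon$. That density is smooth and positive, and its logarithmic gradient at $y$ has norm at most $E|\zeta-y|/\varepsilon$. So we may assume that $b=\nabla\log q$ is smooth with at most linear growth.

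The diffusion $dY_u=\frac12b(Y_u)\,du+dW_u$, started at $Y_0=\zeta$, is stationary and reversible. Put $t_0=16\rho^2/k$ and $M_u=\int_0^ub(Y)\cdot dW$. By Itô's formula,
$$M_u=\log\frac{q(Y_u)}{q(Y_0)}-\frac12\int_0^u(\operatorname{div}b+|b|^2)(Y_v)\,dv.$$
Let $\hat M$ be the same functional of the reversed path $(Y_{t_0-u})_{u\le t_0}$. It has the same law as $M$, and subtraction gives
$$\log\{q(Y_u)/q(Y_0)\}=\tfrac12M_u-\tfrac12(\hat M_{t_0}-\hat M_{t_0-u}).$$

Let $T$ be the first time that $|Y_u-Y_0|=\rho|U|$. Brownian motion stopped by this rule is uniform on the ball of radius $\rho$ about its starting point. Given $\zeta$, the drift is bounded before $T$, so Girsanov's theorem yields
$$\frac{A_\rho q(\zeta)}{q(\zeta)}\ge E\Big\{\frac{q(Y_T)}{q(Y_0)}e^{-M_T/2-\langle M\rangle_T/8};\,T\le t_0\Bigm|\zeta\Big\}\ge E(e^{-Z};T\le t_0\mid\zeta),$$
where $Z=\sup_{u\le t_0}|\hat M_u|+\langle M\rangle_{t_0}/8$. Since $E\langle M\rangle_{t_0}=16\kappa$, Doob's inequality gives $EZ\le8\kappa^{1/2}+2\kappa\le4+6\kappa$.

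If $T>t_0$, then either $|W_{t_0}|\le2\rho$ or $\int_0^{t_0}|b(Y_u)|\,du>2\rho$. By Chebyshev's inequality these events have probabilities at most $4/k$ and $64\kappa/k$. So $\{Z>t\}\cup\{T>t_0\}$ has probability at most $70(1+\kappa)/t$. On the event in the lemma, its conditional probability given $\zeta$ exceeds $\frac12$. Markov's inequality completes the proof. ∎

By (4.3), $P(R>t)\le e^{-t}$. For the other tail we may assume $t\ge\max(6,32\Delta_2)$, since otherwise the claim is trivial. Let $R_n$ be the remainder when only the first $n>k$ coordinates enter the norm. Since $R_n\downarrow R$, it suffices to bound $P(R_n<-t)$ uniformly in $n$.

Let $G=\{\sum_{k<j\le n}\theta_jX_j^2\le th^2/(16k)\}$, so that $P(G^c)\le16\Delta_2/t\le\frac12$. Let $q$ be the density of $\xi$ given $G$. It is $P(G)^{-1}$ times the integral of the joint density over a fixed set of values of the last $n-k$ coordinates. So the Cauchy–Schwarz inequality and (3.4) give $\int|\nabla q|^2/q\le2J\sum_{j\le k}\theta_j^{-1}$.

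Take $\rho^2=h^2\{1-t/(4k)\}$. On $G$ we have
$$e^{R_n}\ge P(G)\Big(\frac\rho h\Big)^k\frac{A_\rho q(\xi)}{g(\xi)}\ge\tfrac12e^{-t/4}\cdot\frac{A_\rho q(\xi)}{q(\xi)}\cdot\frac{q(\xi)}{g(\xi)}.$$
Given $G$, the last ratio is below $e^{-t/4}$ with probability at most $e^{-t/4}$, by Markov's inequality. By Lemma 4.2, the preceding ratio is below $\frac12e^{-t/4}$ with probability at most $560(1+2J\Delta_1)/t$. If neither happens, $R_n\ge-3t/4-\log4\ge-t$. This proves the tail bound.

Now let the scores be independent and $k=r$. Integrating over $\xi$ gives
$$Ee^R\le E\Big\{1-h^{-2}\sum_{j>r}\theta_j(X_j-X_j')^2\Big\}_+^{r/2}\le\prod_{j>r}Ee^{-b_j(X_j-X_j')^2},$$
where $b_j=r\theta_j/(2h^2)\le\frac12$. Since $\sup f_j\le\int|f_j'|\le J^{1/2}$, the $j$th factor is at most $1-cb_j$. The last assertion follows. ∎

4.4. *Proof of Theorem 3.5.* Fix $x$ and $s$. Let $Z_j$ be independent, with $Z_j$ distributed as $a_j(Y-x_j)^2$ when $Y$ has density proportional to $e^{-a_j(y-x_j)^2}f_j(y)$. Write $E_x$ and $\operatorname{var}_x$ for moments under this law, and put $Z=\sum_jZ_j$. Then
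$$p(x\mid h)=e^{\Phi(s,x)}D^{1/2}E_x(e^{Z-sh^2};Z\le sh^2).\tag{4.8}$$

LEMMA 4.3. *Suppose $D/K\le\operatorname{var}_xZ\le KD$ and $\sum_jE_xZ_j^3\le KD$. Then $\log p(x\mid h)\le\Phi(s,x)+C_K$. If also $|E_xZ-sh^2|\le KD^{1/2}$ and $D\ge C_K$, then $\log p(x\mid h)\ge\Phi(s,x)-C_K$. Here $C_K$ depends only on $K$.*

PROOF. By the Berry–Esseen theorem, the distribution function of $Z$ is uniformly within $CD^{-1/2}$ of the normal one with the same mean and variance. So each unit interval has probability at most $CD^{-1/2}$, and summation in (4.8) gives the upper bound. Under the extra conditions, $(sh^2-L,sh^2]$ has probability at least $(cL-C)D^{-1/2}$ for $L\le D^{1/2}$. A large fixed $L$ gives the lower bound. ∎

We now estimate the moments. Put $b_j=\max(1,a_j^{1/2})$ and
$$d_j(u)=b_je^{\Lambda_j(a_j,u)}=\int e^{-\bar a_jw^2}f_j(u+w/b_j)\,dw.\tag{4.9}$$
Then $Z_j=\bar a_jw^2$, where $w$ has density at most $Ce^{-\bar a_jw^2}/d_j(x_j)$. In particular $w^2$ falls in any given interval of length $y$ with probability at most $Cy^{1/2}/d_j(x_j)$. Consequently, for $i=1,2,3$,
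$$E_xZ_j\ge c\bar a_jd_j(x_j)^2,\qquad\operatorname{var}_xZ_j\ge c\bar a_j^2d_j(x_j)^4,\qquad E_xZ_j^i\le\begin{cases}C/d_j(x_j),&a_j\ge1,\\Ca_j^i(1+x_j^{2i}),&a_j<1.\end{cases}\tag{4.10}$$
The last bound holds because the tilt makes $|Y-x_j|$ stochastically smaller.

To average over $x=X$, divide the line into intervals of length $1/b_j$, and let $\pi_l$ be their probabilities under $f_j$. On the $l$th interval, $d_j\ge e^{-1}b_j\pi_l$. So $P\{d_j(X_j)<y\}\le\lambda^{-2}+e(2\lambda+2)y$ for each $\lambda>0$, which gives
$$P\{d_j(X_j)<y\}\le Cy^{2/3},\qquad0<y\le1.\tag{4.11}$$
When $a_j\ge1$, the same lower bound on $d_j$ and the inequality $z^ie^{-z}\le Ce^{-z/2}$ give
$$E(E_XZ_j^i)\le C\sum_{l,m}\pi_m\exp\{-(|l-m|-1)_+^2/2\}\le C.$$
With (4.10) and (4.11), this shows that for all $j$ and $s$,
$$E(E_XZ_j^i)\le C\bar a_j^i\quad(i=1,2,3),\qquad E(E_XZ_j)\ge c\bar a_j.\tag{4.12}$$

The function minimised by $s(h)$ is strictly convex, with continuous derivative $h^2-s^{-1}E(E_XZ)$. By (4.12), $s^{-1}E(E_XZ)\asymp H(1/s)$. Hence $s=s(h)$ exists for small $h$, takes all large values, and satisfies
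$$E(E_XZ)=sh^2,\qquad H(1/s)\asymp h^2,\qquad D\to\infty.\tag{4.13}$$

By independence and (4.12), $E_XZ-sh^2=O_p(D^{1/2})$, and both $\operatorname{var}_XZ$ and $\sum_jE_XZ_j^3$ are $O_p(D)$. Choose $y$ so that the bound in (4.11) is at most $\frac12$. Then $\sum_j\bar a_j^21\{d_j(X_j)\ge y\}$ has mean at least $D/2$ and variance at most $D$. So, by (4.10), $\operatorname{var}_XZ\ge cD$ with probability tending to 1. Lemma 4.3 completes the proof. ∎

4.5. *Proof of Theorem 3.2.* The assumptions imply that $f$ is bounded and tends to zero at infinity. Write $\Lambda=\Lambda_j$ and let $u_1$ maximise $f$. We first find $u_0$ and $M\ge\max(|u_0|,|u_1|)$ such that, for all $a>0$,
$$\{\Lambda(a,u_0)-\log f(u_0)\}-\{\Lambda(a,u_1)-\log f(u_1)\}\ge c\min(1,1/a),\tag{4.14}$$
$$\Lambda(a,0)-\Lambda(a,M)\ge c\min(1,a).\tag{4.15}$$

Put $L=1/f(u_1)$, and choose $y_1$ with $f(y_1)<\frac12\min_{[-L,L]}f$. Let $\varphi(y)=(1-|y|/K)_+^2$, where $K$ is so large that $\varphi(y_1)>\frac12$. Let $u_0$ minimise $f/\varphi$ on $(-K,K)$. Then $|u_0|>L$, so $\varphi$ is convex on $[u_0-L,u_0+L]$. Also $\varphi''(u_0)>0$ and $f/f(u_0)\ge\varphi/\varphi(u_0)$. With $\tilde u=\min(u,L)$, it follows that
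$$\frac{P(|X_1-u_0|\le u)}{f(u_0)}\ge2\tilde u+c\tilde u^3,\qquad\frac{P(|X_1-u_1|\le u)}{f(u_1)}\le2\tilde u.$$
Integrating both against $2aue^{-au^2}du$ and taking the ratio gives (4.14).

If $a\le1/16$ and $M\ge6$, then $\Lambda(a,0)\ge-a$ and $e^{\Lambda(a,M)}\le\frac14+\frac34e^{-16a}\le1-6a$. Uniformly in $a\ge1/16$, the integral in (4.9) is bounded below at $u=0$ and tends to zero as $u\to\infty$. This proves (4.15) for large $M$.

On $\mathcal K_M$ we have $d_j(x_j)\ge c$. By (4.10), the first two hypotheses of Lemma 4.3 hold uniformly there, and $s^{-1}E_xZ\asymp H(1/s)$.

Fix $k$, and prescribe the first $j_0\ge0$ scores arbitrarily in $[-M,M]$. Complete them to two curves $x^+$ and $x^-$ by setting, for $j>j_0$,
$$(x_j^+,x_j^-)=(u_0,u_1)\ \text{ if }j\le k,\qquad(x_j^+,x_j^-)=(0,M)\ \text{ if }j>k.$$
For small $h$ choose $s=1/t$ so that $E_{x^+}Z=sh^2$. Then $H(t)\asymp h^2$, with constants independent of $k$ and of the prescribed scores. Apply the lower bound of Lemma 4.3 to $x^+$ and the upper bound to $x^-$. By (4.14) and (4.15),
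$$\begin{aligned}R(x^+\mid h,k)-R(x^-\mid h,k)&\ge c\sum_{j\le k}\min(1,1/a_j)+c\sum_{j>k}\min(1,a_j)-C(1+j_0)\\&\ge c\max\{\Delta(t),|k-N(t)|\}-C(1+j_0).\end{aligned}\tag{4.16}$$
Under (2.4), Lemma A.2 gives $\Delta(t)\asymp\Delta$. Taking $j_0=0$ proves (b).

For (a), give $\mathcal K_M$ the product topology, which on this compact set agrees with the norm topology. Spheres have probability zero, so $p(\cdot\mid h)$ is continuous. Given $\varepsilon>0$, the sets
$$\{x\in\mathcal K_M:|\log p(x\mid h)-C(h)-k\ell(x\mid k)|\le\varepsilon k\text{ for all }h\le1/i\},\qquad i\ge1,$$
are closed and cover $\mathcal K_M$. By Baire's theorem, one of them contains all curves in $\mathcal K_M$ with certain prescribed first $j_0$ scores. For these scores the left side of (4.16) is at most $2\varepsilon k$ when $h$ is small.

Letting $\varepsilon$ decrease slowly with $h$, we obtain $t=t(h)$ with $H(t)\asymp H(\tau)$, $N(t)\sim k$ and $\Delta(t)=o(k)$. Lemma A.2 gives $\Delta(\tau)=o\{N(\tau)\}$, and Lemma A.1(a) gives (2.4). ∎

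4.6. *Proof of Theorem 3.6.* Put
$$T_j(a)=\Lambda(a,X_j)-\Lambda(a,X_j'),\qquad T_j(\infty)=\log f(X_j)-\log f(X_j').$$
We claim that
$$c\bar a\le\|T_1(a)\|_2\le\|T_1(a)\|_3\le C\bar a,\qquad\|T_1(a)-T_1(\infty)\|_2\to0\text{ as }a\to\infty.\tag{4.17}$$
For $a\le1$ the upper bound follows from $-a(1+u^2)\le\Lambda(a,u)\le0$. For $a\ge1$ the function in (4.9) is bounded, so (4.11) bounds every moment of $T_1(a)$ uniformly. That function converges almost everywhere to $\pi^{1/2}f$ as $a\to\infty$, which gives the limit in (4.17).

For the lower bound, note that almost surely $T_1(a)/\bar a$ extends continuously to $a\in[0,\infty]$, with value $X_1'^2-X_1^2$ at 0. For no $a$ does it vanish almost surely. At $a=\infty$ this is assumed, and for $0<a<\infty$ it holds because $\Lambda(a,\cdot)$ is analytic and nonconstant. Fatou's lemma and compactness finish the proof of (4.17).

By Theorem 3.5, with $s=s(h)$,
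$$\log\{p(X\mid h)/p(X'\mid h)\}=\sum_jT_j(a_j)+O_p(1).\tag{4.18}$$
The summands are independent and centred, and their total variance is $\sigma^2\asymp D\to\infty$.

Assume (2.4). By (4.13) and Lemma A.2, $1/s\asymp\tau$. So for each $K$, all but $o(r)$ of the indices $j\le r$ have $a_j\ge K$. Also $\sum_{j>r}\bar a_j^2\le C\Delta=o(r)$. By (4.17), $\sum_jT_j(a_j)-\sum_{j\le r}T_j(\infty)$ has variance $o(r)$. This proves (3.5), and the central limit theorem gives (C).

Conversely, assume (C). By (4.17) and Lyapunov's theorem, every subsequential limit of the standardised versions of $\sum_jT_j(a_j)$ and $\sum_{j\le k}T_j(\infty)$ is bivariate normal, with the limiting correlation. By (4.18) and (C), the two components of the limit have the same sign almost surely. So the correlation tends to 1. With $w_j=\|T_j(a_j)\|_2/\sigma$, this implies
$$\sum_{j\le k}(w_j-k^{-1/2})^2+\sum_{j>k}w_j^2\to0.$$
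The weights $\omega_j=\bar a_j^2/D$ satisfy $\omega_j\asymp w_j^2$. Hence, for each $\varepsilon\in(0,1)$,
$$\sum_{j>k}\omega_j\to0,\qquad\liminf_{h\to0}\sum_{(1-\varepsilon)k\le j\le k}\omega_j>0.\tag{4.19}$$
As $\omega_j$ is nonincreasing,
$$\{\theta_{(1+\varepsilon)k}/\theta_{(1-\varepsilon)k}\}^2\le\omega_{(1+\varepsilon)k}/\omega_{(1-\varepsilon)k}\to0.$$
Let $k_i$ be the value of $k$ when $s(h)=2^i$. Doubling $s$ multiplies each $\omega_j$ by at most 4, so (4.19) forces $(1-\varepsilon)k_{i+1}\le k_i$ eventually. Lemma A.1(b) gives (2.4). ∎

## APPENDIX: RAPIDLY VARYING EIGENVALUE SEQUENCES

LEMMA A.1. (a) *Condition (2.4) is equivalent to $N(t/2)\sim N(t)$, and to $\Delta(t)=o\{N(t)\}$, as $t\to0$. It implies*
$$\sum_{j\le k}(\theta_k/\theta_j)^{1/2}=o(k),\qquad\sum_{j>k}\theta_j=o(k\theta_{k+1}).\tag{A.1}$$

(b) *Suppose $k_i\to\infty$, $\limsup k_{i+1}/k_i\le1$, and $\theta_{(1+\varepsilon)k_i}/\theta_{(1-\varepsilon)k_i}\to0$ for each $\varepsilon\in(0,1)$. Then (2.4) holds.*

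PROOF. (a) Assume (2.4), fix $c>1$ and put $k=N(t)+1$. For small $t$ we have $\theta_{ck}<t/2$, so $N(t/2)\le ck$. Thus $N(t/2)\sim N(t)$. Conversely, this relation and $N(2\theta_k)<k$ give $N(2^{-m}\theta_k)<ck$ eventually, for each $m$. That is, $\theta_{ck}<2^{-m}\theta_k$.

Next, $N(t/2)-N(t)\le2\Delta(t)$, and
$$\Delta(t)\le\sum_{i\in\mathbb Z}2^{1-|i|}\{N(2^it)-N(2^{i+1}t)\}.$$
If $N(t/2)\sim N(t)$, each term in braces is $o\{N(t)\}$, and is at most $(3/2)^{|i|}N(t)$ for small $t$. Dominated convergence completes the second equivalence.

Since $N(2\theta_k)<k\le N(\theta_k)$, we obtain $\Delta(\theta_k)=o(k)$. This gives (A.1), with the Cauchy–Schwarz inequality for the first sum.

(b) Given $c>1$, choose $\varepsilon$ with $(1+\varepsilon)/(1-\varepsilon)<c$. For large $j$ let $i$ be the first index with $(1-\varepsilon)k_i\ge j$. Then $(1+\varepsilon)k_i\le cj$, so $\theta_{cj}/\theta_j\le\theta_{(1+\varepsilon)k_i}/\theta_{(1-\varepsilon)k_i}\to0$. ∎

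LEMMA A.2. *Let $t$ and $t'$ be functions of $h$ with $H(t')\asymp H(t)$ and $\Delta(t)=o\{N(t)\}$. Then $t'\asymp t$, $\Delta(t')\asymp\Delta(t)$ and $N(t')\sim N(t)$.*

PROOF. If $t/K\le u\le Kt$, then $K^{-1}\le\Delta(u)/\Delta(t)\le K$ and $|N(u)-N(t)|\le K\Delta(t)$. By (2.2), $H(\lambda t)\sim\lambda H(t)$ for each fixed $\lambda>0$. As $H$ is monotone, $t'\asymp t$, and the other assertions follow. ∎
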